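\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\di}{\mathrm d}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\un}{\underline}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Uniqueness of the critical value for high-dimensional
and for oriented cancellative contact processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
The \emph{cancellative contact process} (cCP), or annihilating branching
process, is a contact process in which infections are added modulo two. It is
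not monotone, and it is a long-standing problem to show that survival and
extinction cannot alternate as the infection rate grows. We solve this problem
for the nearest-neighbour cCP on $\Z^d$ in all sufficiently high dimensions.
There is a single critical value. Below it the process dies out exponentially
fast, at it the process dies out, and above it the process survives. The
survival probability and the susceptibility have mean-field critical exponents.
For oriented infection kernels we prove, in every dimension, that the survival
probability is monotone and that the phase transition is sharp.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Aim of the paper}

Bramson, Ding and Durrett \cite{BDD91} proved that the annihilating branching
process survives if deaths are rare enough. It clearly dies out if they are
frequent enough. Since an extra particle can destroy other particles, the
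coupling that yields a critical value for the contact process is not available.
Latz and Swart \cite{LS23}, whose name for the process we adopt, therefore work
with two critical values $\la^-_{\rm cCP}\leq\la^+_{\rm cCP}$. They report that
simulations suggest equality, and describe its proof as a long-standing open
problem.

Our aim is to prove this equality in high dimensions and to describe the
resulting phase transition. To our knowledge, equality was not known in any
dimension. We also settle the corresponding problem, in all dimensions, for
processes whose infections point into a half-space.

\subsection{The processes of interest}

Let $\oplus$ denote addition modulo 2, let $e_i$ be the indicator function of
$i\in\Z^d$, and write $|x|$ for the number of ones in $x\in\{0,1\}^{\Z^d}$.
Fix a finitely supported probability distribution $a$ on $\Z^d\setminus\{0\}$
and a death rate $\de\geq0$. The cCP with kernel $a$ is the Markov process
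$X=(X_t)_{t\geq0}$ with generator
\[
Gf(x):=\sum_{i,j}a(j-i)x(i)\big\{f(x\oplus e_j)-f(x)\big\}
+\de\sum_ix(i)\big\{f(x\oplus e_i)-f(x)\big\}.
\]
Unless stated otherwise, $X_0=e_0$. The survival probability, the expected size
and the susceptibility are
\[
\theta(\de):=\P[X_t\neq\un0\ \forall t\geq0],\qquad
m_t=m_t(\de):=\E|X_t|,\qquad\chi(\de):=\int_0^\infty m_t\,\di t.
\]

The \emph{nearest-neighbour} cCP is the one for which $a$ is uniform on the $2d$
neighbours of the origin. For $\de=1/(2d\la)$ it is a time change of the
cCP$(\la,1)$ of \cite{LS23}. By \cite[Section~5]{LS23}, survival is equivalent
to non-triviality of the odd upper invariant law. The two critical values are
therefore
\[
\la^-_{\rm cCP}=\inf\big\{\la>0:\theta\big(\tfrac1{2d\la}\big)>0\big\},\qquad
\la^+_{\rm cCP}=\sup\big\{\la>0:\theta\big(\tfrac1{2d\la}\big)=0\big\}.
\]

We call a cCP \emph{oriented} if some linear map $\ell:\R^d\to\R$ is strictly
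positive on the support of $a$. The simplest example is the one-sided process on
$\Z$. Oriented processes are not monotone either.

\subsection{The phase transition}

The following theorem is our main result.

\begin{theorem}[A single critical value in high dimensions]\label{T:main}
There exist $d_0<\infty$ and $c>0$ such that for each $d\geq d_0$, the
nearest-neighbour cCP on $\Z^d$ has a critical death rate
$\de_{\rm c}\in(\frac12,1]$ with the following properties.
\begin{enumerate}
\item If $0\leq\de\leq\de_{\rm c}$, then
$c(\de_{\rm c}-\de)\leq\theta(\de)\leq96(\de_{\rm c}-\de)$.
\item If $\de=\de_{\rm c}$, then $1\leq m_t\leq\frac{21}{20}$ for all $t\geq0$.
\item If $\de>\de_{\rm c}$, then $m_t\leq3e^{-(\de-\de_{\rm c})t/2}$ for all
$t\geq0$, and $\frac13\leq(\de-\de_{\rm c})\chi(\de)\leq6$.
\end{enumerate}
In particular,
\[
\la^-_{\rm cCP}=\la^+_{\rm cCP}=\frac1{2d\de_{\rm c}}.
\]
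Moreover, $\de_{\rm c}\to1$ as $d\to\infty$.
\end{theorem}

For $d\geq d_0$ this also determines the phase diagram of the double contact
process of \cite{LS23}. Both components are present under its joint invariant
law if and only if, for each component, the ratio of the infection rate to the
death rate exceeds the critical value of that component.

Our second result needs no assumption on the dimension.

\begin{theorem}[Oriented processes]\label{T:or}
For every oriented cCP on $\Z^d$ $(d\geq1)$, the function $\theta$ is
non-increasing. There is a $\de_{\rm c}\in(0,1]$ such that
$\theta(\de)\geq(\de_{\rm c}-\de)/10$ for $\de\leq\de_{\rm c}$, while $m_t$
decays exponentially in $t$ for $\de>\de_{\rm c}$.
\end{theorem}

The problem for the nearest-neighbour process in dimensions $d<d_0$ remains
open, and the value of $d_0$ that our proof gives is very large. For
$d\geq d_0$ we prove that the set of death rates with survival is an interval,
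but not that $\theta$ is monotone on this interval.

\subsection{Earlier work}

Apart from \cite{BDD91}, bounds on the critical values of non-monotone systems
have been obtained in \cite{Sud98}, and $\la^-_{\rm cCP}\geq2$ for $d=1$ is
proved in \cite{LS23}. Regions of survival and extinction for a related
discrete-time model are identified in \cite{BCC24}. Sharpness of the phase
transition is known for the contact process \cite{BG91} and for classes of
monotone and additive systems \cite{BDM25,CS26}. Mean-field behaviour of the
high-dimensional contact process was proved with the lace expansion in
\cite{Sak01}. The comparison method for non-monotone systems in \cite{GM26}
concerns, in our language, spontaneous births rather than deaths.

We do not use the lace expansion, but we borrow several other ideas. The quantity
$\Delta$ below plays the role of the triangle diagram of \cite{AN84}, and
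Lemma~\ref{L:tree} replaces the tree-graph inequalities of that paper. Comparing
a critical model with a random walk, one scale at a time, is in the spirit of
\cite{DMPS26}. The use of sums of level sets of a characteristic function goes
back to \cite{Hal77}. Proving survival through the second moment of an auxiliary
system of weights is the method of \cite{Gri83}, and the fact that local
randomness makes parities fair is exploited in \cite{BDD91,SS08}. The upper bound
on $\theta$ is an argument of Newman \cite{New86} in the entropic form used in
\cite{Hut22}. The proof of Theorem~\ref{T:or} uses a ghost field as in
\cite{AB87}.

\subsection{Outline}

In Section~\ref{S:mom} we show that $m_t$ is almost multiplicative in $t$ and
essentially decreasing in $\de$, provided the process spreads out fast enough.
In Section~\ref{S:spread} we prove that it does so until $m_t$ reaches $21/20$,
however long this takes. In Section~\ref{S:surv} we prove a criterion which
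shows that reaching this level implies survival. Theorem~\ref{T:main} is deduced
in Section~\ref{S:main}. Section~\ref{S:or} contains the proof of
Theorem~\ref{T:or} and depends only on Section~\ref{S:graph}.

\section{Moment bounds}\label{S:mom}

\subsection{The graphical representation}\label{S:graph}

Put $\beta:=a+\de e_0$. For all $i,j\in\Z^d$, \emph{marks from $i$ to $j$} occur
at the times of an independent Poisson process with rate $\beta(j-i)$. Such a
mark replaces $x(j)$ by $x(j)\oplus x(i)$. It is an \emph{arrow} if $i\neq j$
and a \emph{death} if $i=j$. Let $Z_{s,t}(i,\,\cdot\,)$ be the state at time $t$
of the process started in $e_i$ at time $s$. We write $Z_t:=Z_{0,t}$ and take
$X_t=Z_t(0,\,\cdot\,)$. All marks act linearly modulo 2, so
\begin{equation}\label{flow}
X_{s+t}(k)=\bigoplus_iX_s(i)Z_{s,s+t}(i,k).
\end{equation}
Writing $\tau_t(k):=\E X_t(k)$ and $*$ for convolution, we get
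\begin{equation}\label{submult}
\tau_{s+t}\leq\tau_s*\tau_t,\qquad m_{s+t}\leq m_sm_t.
\end{equation}
Since $X_t(k)$ is the parity of the number of open paths from $(0,0)$ to
$(k,t)$, we have $\tau_t\leq\bar\tau_t$, where $\bar\tau_t$ is the expected
number of such paths. The function $\bar\tau_t$ has Fourier transform
$e^{t(\hat a-\de)}$. In particular, $m_t\leq e^{(1-\de)t}$.

The number of sites that can be reached along arrows by time $t$ is dominated by
a Yule process and so has all moments. This justifies the differentiations and
interchanges in this section. It also shows that $m_t(\de)$ is jointly
continuous in $t$ and $\de$.

\subsection{Tree bounds}

From here to the end of Section~\ref{S:main}, $a$ is the nearest-neighbour
kernel and $\eps:=1/(2d)$. We write $\langle\,\cdot\,,\,\cdot\,\rangle$ and
$\|\cdot\|_q$ for the inner product and the norms on $\ell^q(\Z^d)$. We let
$\mu^\circ$ denote the function $\mu$ with its value at the origin replaced by
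zero. Define
\[
\sigma_t:=\tau_t*\tau_t,\qquad
g_t(v):=\sum_k\E\big[X_t(k)X_t(k+v)\big],\qquad
\Delta_{s,t}:=\langle g_s^\circ,g_t^\circ\rangle.
\]
Note that $g_t(0)=m_t$. The functions $\tau_t,\sigma_t,g_t$ are
\emph{symmetric}, by which we mean invariant under permutations and sign changes
of the coordinates. Reversing time and all arrows shows that the matrix $Z_t$
has the same law as its transpose. This self-duality gives
\begin{equation}\label{gdual}
g_t(v)=\sum_k\E\big[Z_t(0,k)Z_t(v,k)\big].
\end{equation}

\begin{lemma}[Expected size]\label{L:size}
One has $m_sm_t-m_{s+t}\leq\Delta_{s,t}$ and
\begin{equation}\label{russo}
\int_0^t\big(m_sm_{t-s}-2\Delta_{s,t-s}\big)\,\di s
\leq-\partial_\de m_t\leq\int_0^tm_sm_{t-s}\,\di s.
\end{equation}
\end{lemma}

\begin{proof}
For $s\leq t$ put $N_s(k):=\sum_iX_s(i)Z_{s,t}(i,k)$, so that $X_t(k)$ is the
parity of $N_s(k)$. By independence and (\ref{gdual}),
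\[
\sum_k\E N_s(k)=m_sm_{t-s},\qquad
\sum_k\E\big[N_s(k)(N_s(k)-1)\big]=\Delta_{s,t-s}.
\]
The first claim follows because $N-1_{\{N\text{ odd}\}}\leq N(N-1)$.

Adding a death at $(i,s)$ changes $X_t(k)$ precisely when
$X_s(i)Z_{s,t}(i,k)=1$. The change is $-1$ if $N_s(k)$ is odd and $+1$ if it is
even. Russo's formula for Poisson processes therefore gives
\[
-\partial_\de m_t=\int_0^t\sum_k\E\big[(-1)^{N_s(k)-1}N_s(k)\big]\,\di s.
\]
Now use $N-2N(N-1)\leq(-1)^{N-1}N\leq N$.
\end{proof}

For $v,w\in\Z^d$ and $\phi:\Z^d\to[0,\infty)$, set
\begin{align*}
Q_t(v,w)&:=\sum_k\E\big[Z_t(0,k)Z_t(v,k+w)\big],\\
\Xi_t(\phi)&:=\sum_k\E\Big[X_t(k)\Big(\sum_w\phi(w)X_t(k+w)\Big)^2\Big].
\end{align*}

\begin{lemma}[Tree bounds]\label{L:tree}
Let $\de\leq2$ and put $\nu_u:=(a+5e_0)*\sigma_u$. Then
\begin{align}
Q_t(v,w)&\leq\sigma_t(w-v)+3\int_0^tg_{t-u}(v)\sigma_u(w)\,\di u,\label{Q}\\
\Xi_t(\phi)&\leq\|\tau_t*\phi\|_\infty\langle\sigma_t,\phi\rangle
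+3\int_0^t\|\tau_u*\phi\|_\infty\langle g_{t-u}*\nu_u,\phi\rangle\,\di u.
\label{Xi}
\end{align}
\end{lemma}

\begin{proof}
Throughout, $u=t-s$. Let $M_s^{i,k}$ be the conditional expectation of
$Z_t(i,k)$ given the marks up to time $s$. This is a bounded martingale of
finite variation. It jumps only when some coordinate $Z_s(i,b)$ flips. By
linearity, such a jump has absolute value at most $\tau_u(k-b)$, and moreover
$M^{0,k}_s\leq(X_s*\tau_u)(k)$.

The covariance of $Z_t(0,k)$ and $Z_t(v,k+w)$ is the expected sum of the
products of the simultaneous jumps of the two martingales. The processes
$Z_s(0,\,\cdot\,)$ and $Z_s(v,\,\cdot\,)$ flip together at $b$ with rate
$\sum_j\beta(b-j)Z_s(0,j)Z_s(v,j)$. Hence the covariance is at most
\[
\int_0^t\sum_{j,b}\beta(b-j)\,\E\big[Z_s(0,j)Z_s(v,j)\big]\,
\tau_u(k-b)\tau_u(k+w-b)\,\di s.
\]
Summing over $k$ and using (\ref{gdual}) and $\|\beta\|_1\leq3$, we obtain
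(\ref{Q}).

Next let $M^l:=M^{0,k_l}$ $(l=1,2,3)$, and let $J^l_s$ denote the jump of $M^l$
at time $s$. By the product rule,
\[
\E\prod_{l=1}^3X_t(k_l)=\prod_{l=1}^3\tau_t(k_l)
+\E\sum_{s\leq t}\big(J^1_sJ^2_sM^3_{s-}+J^1_sJ^3_sM^2_{s-}
+J^2_sJ^3_sM^1_{s-}+J^1_sJ^2_sJ^3_s\big).
\]
A flip at $b$ has rate $(\beta*X_{s-})(b)$. It contributes at most
\[
\tau_u(k_1-b)\,\tau_u(k_2-b)\,\big((X_{s-}+e_b)*\tau_u\big)(k_3)
\]
plus the two terms obtained by permuting the indices. Observe that
\[
\sum_b\E\big[(\beta*X_s)(b)\,(X_s+e_b)(b+\,\cdot\,)\big]
=\beta*g_s+(1+\de)m_se_0\leq(a+5e_0)*g_s.
\]
Multiply by $\phi(k_2-k_1)\phi(k_3-k_1)$, substitute $x_l=k_l-b$, and sum over
$b$ and the $x_l$. Each of the three terms is then bounded by an expression of
the form
\[
\sum_{x_1,x_2,x_3}\mu_1(x_1)\mu_2(x_2)\mu_3(x_3)\phi(x_2-x_1)\phi(x_3-x_1)
\leq\|\mu_2*\phi\|_\infty\langle\mu_1*\mu_3,\phi\rangle.
\]
Here two of the symmetric functions $\mu_l$ equal $\tau_u$ and the remaining one
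equals $(a+5e_0)*g_s*\tau_u$. Exchanging the indices 2 and 3 if necessary, we
may assume that $\mu_2=\tau_u$, and then $\mu_1*\mu_3=g_s*\nu_u$. The same
inequality with all $\mu_l=\tau_t$ bounds the contribution of
$\prod_l\tau_t(k_l)$. This proves (\ref{Xi}).
\end{proof}

\subsection{Regularity}

Let $K\geq1$. We call a pair $(\de,T)\in[0,2]\times[0,\infty)$
\emph{$K$-regular} if
\[
m_t\leq K\quad\text{and}\quad\|\tau_t\|_\infty\leq K(1+t)^{-8}
\qquad(0\leq t\leq T).
\]
We write $C$ for constants that depend only on $K$. We write $o(1)$ for
quantities that tend to zero as $d\to\infty$ with $K$ fixed, \emph{uniformly in
all $K$-regular pairs} and all other variables not declared to be fixed.

\begin{lemma}[Small diagrams]\label{L:small}
Let $(\de,T)$ be $K$-regular and let $s,t\leq T$. Then:
\begin{enumerate}
\item $\int_0^T\|\sigma^\circ_u\|_{4/3}\,\di u$, $\|g_t^\circ\|_{4/3}$ and
$\Delta_{s,t}$ are all $o(1)$.
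\item $\Xi_t(\phi^\circ)\leq o(1)\|\phi\|_4^2$ for all $\phi\geq0$, and
$\Xi_t(1)\leq C(1+t)^2$.
\item For each fixed integer $n\geq1$, if $nt\leq T$, then
$\|\tau_t^{*n}-\tau_{nt}\|_1=m_t^n-m_{nt}=o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use $\|\mu\|_{4/3}\leq\|\mu\|_1^{3/4}\|\mu\|_\infty^{1/4}$. It gives
$\|\tau_u\|_{4/3}\leq K(1+u)^{-2}$ and hence
$\|\sigma_u\|_{4/3}\leq K^2(1+u)^{-2}$. Every non-zero site has at least $2d$
images under the lattice symmetries, so it also gives
\begin{equation}\label{orbit}
\|\mu^\circ\|_{4/3}\leq\eps^{1/4}\|\mu\|_1\qquad(\mu\text{ symmetric}).
\end{equation}
Thus
$\int_0^T\|\sigma_u^\circ\|_{4/3}\,\di u
\leq K^2\int_0^\infty\min(\eps^{1/4},u^{-2})\,\di u=2K^2\eps^{1/8}$.
Setting $v=0$ in (\ref{Q}) yields
$g_t\leq\sigma_t+3K\int_0^t\sigma_u\,\di u$. Therefore
\[
\|g_t^\circ\|_{4/3}\leq7K^3\eps^{1/8},\qquad\|g_t\|_1\leq C(1+t).
\]
Since $\Delta_{s,t}\leq\|g_s^\circ\|_2\|g_t^\circ\|_2$, part (i) follows.

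For (ii), note that $(g_s*\nu_u)^\circ\leq g_s^\circ*\nu_u+m_s\nu_u^\circ$. The
right-hand side has $\ell^{4/3}$-norm $o(1)$ by (i) and (\ref{orbit}). Also
$\|\tau_u*\phi\|_\infty\leq K(1+u)^{-2}\|\phi\|_4$. Now (\ref{Xi}) and
H\"older's inequality give the first bound. The second follows from (\ref{Xi})
and the bound on $\|g_t\|_1$.

The equality in (iii) follows from (\ref{submult}). By Lemma~\ref{L:size},
$m_t^n-m_{nt}\leq\sum_{j=1}^{n-1}m_t^{n-j-1}\Delta_{jt,t}=o(1)$.
\end{proof}

For fixed $T$, every pair $(\de,T)$ with $\de\leq2$ is $e^T(1+T)^8$-regular. The
generator gives $\partial_tm_t=(1-\de)m_t-2\langle a,g_t^\circ\rangle$. Hence,
for fixed $T$,
\begin{equation}\label{short}
\|\bar\tau_t-\tau_t\|_1=e^{(1-\de)t}-m_t=o(1)\qquad(t\leq T,\ \de\leq2).
\end{equation}

\section{Spreading}\label{S:spread}

In this section we establish regularity up to any fixed multiple of the time
\[
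t_*=t_*(\de):=\inf\big\{t\geq0:m_t(\de)\geq\tfrac{21}{20}\big\}\in(0,\infty].
\]

\begin{proposition}[Regularity before growth]\label{P:spread}
There are absolute constants $K_1,K_2,\ldots$ such that the following holds for
all sufficiently large $d$. If $\de\in[0,2]$, $l\geq1$, and $T\leq lt_*(\de)$ is
finite, then $(\de,T)$ is $K_l$-regular.
\end{proposition}

\begin{proof}
By (\ref{submult}), $m_t\leq m_{t/l}^l$ and
$\|\tau_t\|_\infty\leq m_{t/l}^{l-1}\|\tau_{t/l}\|_\infty$. Since also
$\tau_t\leq1$, it suffices to prove that
\begin{equation}\label{decay}
t^8\|\tau_t\|_\infty\leq A
\end{equation}
for all finite $t\leq t_*$, with an absolute constant $A$. We take $n:=128$ and
$A:=2^{n+57}(4n^4)^8$.

Equip the torus $(\R/2\pi\Z)^d$ with normalised Lebesgue measure
$\operatorname{vol}$, and put
\[
B_t:=\big\{p:\hat\tau_t(p)^2>\tfrac12\big\},\qquad
I_j:=[4n^j,4n^{j+1}]\cap[0,t_*].
\]
Here $\hat\tau_t$ is real by symmetry, and $\hat a(p)=d^{-1}\sum_r\cos p_r$. We
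prove by induction on $j\geq0$ that every $t\in I_j$ satisfies (\ref{decay}) and
\begin{equation}\label{sums}
\hat a\big(p^1+\dots+p^{2^j}\big)\geq\tfrac34
\qquad\big(p^1,\ldots,p^{2^j}\in B_t\big).
\end{equation}

\emph{The first scale.} The bound (\ref{decay}) is trivial for all $t\leq4n$. If
$t\in I_0$ and $\hat a(p)<3/4$, then (\ref{short}) gives
\[
|\hat\tau_t(p)|\leq\big(m_t+o(1)\big)e^{-t(1-\hat a(p))}+o(1)
\leq\tfrac{21}{20}e^{-1}+o(1).
\]
So $p\notin B_t$ if $d$ is large, which is (\ref{sums}) for $j=0$.

\emph{A volume bound.} Suppose that $t\in I_j$ satisfies (\ref{sums}). Put
$L:=2^j$ and let $p\in B_t$. Then also $0\in B_t$, so $\hat a(qp)\geq3/4$ for
$q=1,\ldots,L$. Averaging over $q$, we see that at least half of the coordinates
$p_r\in[-\pi,\pi]$ satisfy
\[
\frac12\leq\frac1L\sum_{q=1}^L\cos(qp_r)
\leq\frac1{L|\sin(p_r/2)|}\leq\frac\pi{L|p_r|}.
\]
Hence $\operatorname{vol}(B_t)\leq\min\{1,(8/L)^{d/2}\}$. If
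$2^{d/2}\geq n^8=2^{56}$, it follows that
\begin{equation}\label{vol}
t^8\operatorname{vol}(B_t)
\leq(4n^{j+1})^8\min\big\{1,2^{(3-j)d/2}\big\}\leq(4n^4)^8.
\end{equation}

\emph{The induction step.} Assume the claim for all indices up to $j$ and let
$nt\in I_{j+1}$, so that $t\in I_j$. For $0<u\leq nt$, (\ref{submult}) and the
induction hypothesis give
$\|\tau_u\|_\infty\leq2\|\tau_{u/n}\|_\infty\leq2An^8u^{-8}$. Thus $(\de,nt)$ is
$K$-regular with $K=2^9An^8$. By Lemma~\ref{L:small}\,(iii),
$\|\tau_t^{*n}-\tau_{nt}\|_1\leq1/5$ once $d$ exceeds a threshold that depends
on neither $j$ nor $\de$.

Every $p\in B_{nt}$ therefore satisfies $|\hat\tau_t(p)|^n\geq1/2$, and so
$\hat\sigma_t(p)\geq2^{-1/64}>0.98$. Let $p,p'\in B_{nt}$. Summing the
inequality $1-\cos(x+y)\leq2(1-\cos x)+2(1-\cos y)$ against $\sigma_t$, we get
\[
\hat\sigma_t(p+p')\geq2\hat\sigma_t(p)+2\hat\sigma_t(p')-3m_t^2
\geq3.92-3\big(\tfrac{21}{20}\big)^2>\tfrac12.
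\]
Thus $B_{nt}+B_{nt}\subset B_t$, which proves (\ref{sums}) for $nt$ with $j+1$
in place of $j$.

Finally, we use Fourier inversion and split the torus into $B_t$ and its
complement:
\begin{align*}
\|\tau_{nt}\|_\infty\leq\int|\hat\tau_t|^n\,\di{\operatorname{vol}}
&\leq2^n\operatorname{vol}(B_t)+2^{-(n-2)/2}\|\tau_t\|_2^2\\
&\leq2^n\operatorname{vol}(B_t)+2^{-62}\|\tau_t\|_\infty.
\end{align*}
Multiplying by $(nt)^8=2^{56}t^8$ and using (\ref{vol}), we obtain
$(nt)^8\|\tau_{nt}\|_\infty\leq A/2+A/64\leq A$.
\end{proof}

\section{Survival}\label{S:surv}

In this section we show that, under regularity, a large expected size at a
single time implies survival.

\begin{proposition}[Survival criterion]\label{P:surv}
There is an absolute constant $m_*\geq2$ with the following property. For each
$K$ there is a $C<\infty$ such that, for all sufficiently large $d$, every
$K$-regular pair $(\de,T)$ with $m_T\geq m_*$ satisfies
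\[
\theta(\de)\geq\frac1{C(1+T)}.
\]
\end{proposition}

For a monotone process one would discard unwanted particles, but here this is
not allowed. Instead we put weights on the particles and pass them on only
through arrows whose presence is decided by a fair coin. Any site that such a
coin influences is occupied with probability exactly $1/2$, whatever the other
particles do. This makes the total weight a martingale.

\begin{proof}
Write $m:=m_T$ and assume that $m\geq m_*$, where $m_*\geq2$ is chosen in
Step~5.

\emph{Step 1: the weights.} Generate the arrows from \emph{potential arrows},
which occur with rates $2a(j-i)$ and are kept or discarded according to
independent fair coins. Divide time into periods of length $1+T$. For neighbours
$i,j$, let $I(i,j)$ be the indicator of the following event: in the first time
unit of a given period there is exactly one potential arrow from $i$ to $j$, no
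other potential arrow starts or ends in $\{i,j\}$, and there is no death at $i$
or $j$. For all other pairs put $I(i,j):=0$. Then
\[
\E I(i,j)=\kappa\,a(j-i),\qquad\kappa:=2e^{-2\de-8+4\eps}\geq e^{-12}.
\]
Let $Z$ be the matrix $Z_{s,s+T}$ belonging to the remaining $T$ time units of
the period, and let $X'$ be the state of $X$ at the end of the period. Set
$f_0:=e_0$. With $I,Z,X'$ referring to the period that starts at time $n(1+T)$,
define
\[
f_{n+1}(k):=\frac2{\kappa m}\,X'(k)\sum_{i,j}f_n(i)I(i,j)Z(j,k).
\]
Then $f_n\geq0$, and $f_n$ vanishes at all sites that are empty at time
$n(1+T)$. Note that $f_n$, $I$ and $Z$ are independent.

Let $U$ be the set of sites $j$ such that $I(i,j)=1$ for some site $i$ that is
occupied at the start of the period. Each $j\in U$ comes with its own potential
arrow. Let $\mathcal G$ be generated by all the randomness up to the end of the
period, except the coins of these arrows. Given $\mathcal G$, the states after
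the first time unit are independent and fair on $U$, and are deterministic
elsewhere. By (\ref{flow}), $X'(k)$ is an affine function of these fair bits,
with coefficients $(Z(j,k))_{j\in U}$.

A non-constant affine function of fair bits is fair, and two such functions are
independent unless their coefficients agree. So if $j,j'\in U$ and
$Z(j,k)=Z(j',k')=1$, then
\begin{equation}\label{fair}
\E[X'(k)\mid\mathcal G]=\tfrac12,\qquad
\E[X'(k)X'(k')\mid\mathcal G]\leq\tfrac14\big(1+Z(j,k')Z(j',k)\big).
\end{equation}
The first identity shows that $\E\|f_n\|_1=1$ for all $n$.

\emph{Step 2: the second moment.} Put $F_n(v):=\sum_i\E[f_n(i)f_n(i+v)]$, viewed
as a row vector. The second part of (\ref{fair}) gives
$F_{n+1}\leq F_nH_1H_2$, where
\begin{align*}
H_1(v,w)&:=\kappa^{-2}\sum_j\E\big[I(0,j)I(v,j+w)\big],\\
H_2(v,w)&:=m^{-2}\big(Q_T(v,w)+S(v,w)\big),\\
S(v,w)&:=\sum_k\E\big[Z(0,k)Z(v,k)Z(0,k+w)\big].
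\end{align*}
Letting kernels act on functions by $H\phi(v)=\sum_wH(v,w)\phi(w)$, we obtain
\begin{equation}\label{second}
\E\|f_n\|_1^2\leq\big((H_1H_2)^n1\big)(0).
\end{equation}
We compare $H_1$ and $H_2$ with the random walk kernels
$P_1(v,w):=a^{*2}(w-v)$ and $P_2(v,w):=m^{-2}\sigma_T(w-v)$.

\emph{Step 3: the kernel $H_1$.} The product $I(i,j)I(i',j')$ vanishes if
$(i,j)\neq(i',j')$ and the two pairs share a site. If the pairs are disjoint,
the two events interact only by forbidding the same potential arrows between the
pairs. Thus
\[
\E\big[I(i,j)I(i',j')\big]=\kappa^2a(j-i)a(j'-i')e^{4\Sigma},\qquad
\Sigma:=\sum_{x\in\{i,j\}}\sum_{y\in\{i',j'\}}a(x-y).
\]
For $d\geq8$ we have $4\Sigma\leq1$, so $e^{4\Sigma}\leq1+8\Sigma$. For fixed
$i$, the sum of $a(j-i)a(j'-i')\Sigma$ over $j,i',j'$ is at most 4. Identical
pairs contribute $\kappa^{-1}$ to $H_1(0,0)$. Hence $H_1\leq P_1+R_1$, where
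$R_1\geq0$ and $\sum_{v,w}R_1(v,w)\leq C_0:=e^{12}+32$. In particular,
\begin{equation}\label{R1}
\|R_1\phi\|_3\leq C_0\|\phi\|_\infty.
\end{equation}

\emph{Step 4: the kernel $H_2$.} By (\ref{gdual}) and (\ref{Q}) we have
$H_2\leq P_2+R_2$, where $R_2(v,0):=2m^{-2}g_T(v)$ and
\[
R_2(v,w):=m^{-2}\Big(3\int_0^Tg_{T-u}(v)\sigma_u(w)\,\di u+S(v,w)\Big)
\qquad(w\neq0).
\]
For $\phi\geq0$, the Cauchy--Schwarz inequality and (\ref{gdual}) give
$S\phi(v)\leq g_T(v)^{1/2}\,\Xi_T(\phi)^{1/2}$. Therefore
\[
m^2\|R_2\phi\|_3\leq2\|g_T\|_3\,\phi(0)
+3\int_0^T\|g_{T-u}\|_3\langle\sigma_u^\circ,\phi\rangle\,\di u
+\|g_T\|_{3/2}^{1/2}\,\Xi_T(\phi^\circ)^{1/2}.
\]
Lemma~\ref{L:small} shows that $\|g_t\|_3\leq\|g_t\|_{3/2}\leq m_t+o(1)$, and
then that
\begin{equation}\label{R2}
\|R_2\phi\|_3\leq\big(2m_*^{-1}+o(1)\big)\|\phi\|_4,\qquad
\|R_21\|_3\leq C(1+T).
\end{equation}

\emph{Step 5: summation.} Put $P:=P_1P_2$ and $R:=R_1P_2+(P_1+R_1)R_2$, so that
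$H_1H_2\leq P+R$. Since $\tau_T\leq1$, we have
\[
\|P_2\phi\|_\infty\leq m^{-1}\|\tau_T\|_{4/3}\|\phi\|_4
\leq m^{-1/4}\|\phi\|_4.
\]
With (\ref{R1}) and (\ref{R2}), this yields $\|R1\|_3\leq C(1+T)$ and
\begin{equation}\label{Rnorm}
\|R\|_{\ell^4\to\ell^3}\leq C_0m_*^{-1/4}+2(1+C_0)m_*^{-1}+o(1).
\end{equation}
By Young's inequality, the kernel $\Gamma:=\sum_{r\geq0}P^r$ satisfies
\[
\|\Gamma\|_{\ell^3\to\ell^4}\leq\sum_{r\geq0}\|a^{*2r}\|_{12/11}
\leq\sum_{r\geq0}\|a^{*2r}\|_\infty^{1/12}.
\]
Here $\|a^{*2r}\|_\infty=\int\hat a^{2r}\,\di{\operatorname{vol}}$ is an even
moment of an average of $d$ i.i.d.\ random variables. By Jensen's inequality it
is non-increasing in $d$, and for $d=26$ it is $O(r^{-13})$. So for $d\geq26$
the series is bounded by an absolute constant $C_1$.

Choose $m_*$ such that the first two terms in (\ref{Rnorm}) add up to at most
$1/(4C_1)$. This choice does not depend on $K$. For large $d$, the kernel
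$\Gamma R$ then has norm at most $1/2$ on $\ell^4$. Using $P1=1$, we find
\[
(P+R)^n1=1+\sum_{r<n}(P+R)^rR1\leq1+\sum_{r\geq0}(\Gamma R)^r\,\Gamma R1.
\]
By (\ref{second}), $\E\|f_n\|_1^2\leq1+2C_1\|R1\|_3\leq C(1+T)$. Consequently
\[
\P\big[X_{n(1+T)}\neq\un0\big]\geq\frac{(\E\|f_n\|_1)^2}{\E\|f_n\|_1^2}
\geq\frac1{C(1+T)},
\]
and the claim follows by letting $n\to\infty$.
\end{proof}

\section{The phase transition in high dimensions}\label{S:main}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Fix $l$ with $(21/20)^l\geq m_*+1$. We apply Lemma~\ref{L:small} and
Proposition~\ref{P:surv} with the absolute constant $K=K_l$ of
Proposition~\ref{P:spread}, and take $d$ sufficiently large. Put
\[
\mathcal S:=\{\de\in[0,2]:t_*(\de)<\infty\}.
\]
By (\ref{short}), $\mathcal S$ contains $[0,\frac12]$, and it contains any given
$\de<1$ once $d$ is large enough. It contains no $\de\geq1$.

\emph{Survival occurs precisely on $\mathcal S$.} If $\de\in\mathcal S$, then
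$m_{lt_*}\geq m_*$ by Lemma~\ref{L:small}\,(iii). Hence
\begin{equation}\label{thetalow}
\theta(\de)\geq\frac1{C(1+lt_*(\de))}>0.
\end{equation}
If $\de\notin\mathcal S$, then $\de>0$ and $m_t$ is bounded. By Fatou's lemma,
$\liminf_n|X_n|<\infty$ almost surely. From a state with at most $N$ particles,
the process dies out with probability at least $(\de/(1+\de))^N$. L\'evy's 0-1
law now shows that $\theta(\de)=0$.

\emph{The set $\mathcal S$ is an interval.} For $s,t\leq t_*$ we may assume that
$\Delta_{s,t}\leq1/200$. By (\ref{russo}) and (\ref{submult}),
\begin{equation}\label{diff}
-\partial_\de m_t\geq t\big(m_t-\tfrac1{100}\big)
\qquad\big(\de\in[0,2],\ t\leq t_*(\de)\big).
\end{equation}
Let $\de_1\in\mathcal S$ and
$J:=\{\de\in[0,\de_1]:t_*(\de)\leq t_*(\de_1)\}$. This set contains $\de_1$ and
is closed by continuity. If $\de\in J$ is positive, then (\ref{diff}) at
$t=t_*(\de)$ shows that $m_t(\de')>21/20$ for all $\de'$ slightly below $\de$,
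so these $\de'$ belong to $J$. Therefore $J=[0,\de_1]$, which shows that $t_*$
is non-decreasing.

The set $\mathcal S$ is also relatively open, because on it $m_{lt_*}\geq2$ is
strictly larger than $21/20$. Hence $\mathcal S=[0,\de_{\rm c})$ with
$\de_{\rm c}\in(\frac12,1]$, and $\de_{\rm c}\to1$ as $d\to\infty$. This proves
$\la^-_{\rm cCP}=\la^+_{\rm cCP}=1/(2d\de_{\rm c})$ and
$\theta(\de_{\rm c})=0$.

\emph{Proof of (ii).} The upper bound holds since
$\de_{\rm c}\notin\mathcal S$. Suppose that $m_t(\de_{\rm c})<1$ for some $t$.
Then the same holds for some $\de<\de_{\rm c}$. By (\ref{submult}) that process
dies out, which contradicts (\ref{thetalow}).

\emph{Proof of (iii).} Let $\eta:=\de-\de_{\rm c}>0$. If $\de\leq2$, integrating
(\ref{diff}) gives $m_t(\de)\leq\frac1{100}+\frac{21}{20}e^{-\eta t}$. Hence
$m_{1/\eta}\leq1/2$, and by (\ref{submult})
\[
m_t\leq\tfrac{21}{20}\,2^{-\lfloor\eta t\rfloor}\leq3e^{-\eta t/2}.
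\]
For $\de>2$ the final bound follows from $m_t\leq e^{(1-\de)t}$. In both cases
$\chi\leq6/\eta$. Part (ii) and the upper bound in (\ref{russo}) give
$m_t(\de)\geq1-(\frac{21}{20})^2\eta t$, and so $\chi\geq1/(3\eta)$.

\emph{Proof of (i).} Let $\eta:=\de_{\rm c}-\de>0$ and $t:=t_*(\de)$. Since
$t_*$ is non-decreasing, we can integrate (\ref{diff}) over
$[\de,\de_{\rm c}]$. With (ii) this gives $1.04\geq0.99\,e^{\eta t}$. Hence
$t_*(\de)\leq1/\eta$, and (\ref{thetalow}) yields the lower bound.

For the upper bound we may assume that $\eta\leq1/4$, so that $\de\geq1/4$. Put
$\de':=\de_{\rm c}+\eta$. Record the marks that actually change the process. Let
$N$ be the number of deaths among them, and let $V:=\int_0^\infty|X_t|\,\di t$.
With death rate $\de'$ the record is almost surely finite, and
$\E_{\de'}N=\de'\,\E_{\de'}V=\de'\chi(\de')$. A change of measure and Jensen's
inequality give
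\[
1-\theta(\de)=\E_{\de'}\Big[(\de/\de')^Ne^{(\de'-\de)V}\Big]
\geq\exp\Big(-\chi(\de')\frac{(\de'-\de)^2}{\de}\Big)\geq1-96\eta,
\]
where we used $\log(\de'/\de)\leq(\de'-\de)/\de$ and part (iii).
\end{proof}

\section{Oriented processes}\label{S:or}

In this section we prove Theorem~\ref{T:or}. The idea is that an oriented cCP
can be built one site at a time, and that in this order it has a monotonicity
property.

Only sums of points in the support of $a$ can ever be occupied. We label these
sites $0,1,2,\ldots$ in non-decreasing order of $\ell$, starting with the
origin. Then all arrows go from lower to higher labels. Write $a_{ji}$ for the
rate of arrows from $j$ to $i$. The \emph{marks at $i$} are the deaths at $i$
and the arrows that end in $i$. For $\de,h>0$ put
\[
V_n:=\sum_{i\leq n}\int_0^\infty X_t(i)\,\di t,\qquad V:=\lim_{n\to\infty}V_n,
\qquad\theta_h(\de):=1-\E e^{-hV}.
\]
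Survival is almost surely equivalent to $V=\infty$. Hence $\theta_h\to\theta$
and $\theta_h/h\to\chi$ as $h\downarrow0$.

Fix $n$ and write $F:=e^{-hV_n}$. For $i\leq n$ and measurable paths
$w_0,\ldots,w_i:[0,\infty)\to\{0,1\}$, let $\Phi_i(w_0,\ldots,w_i)$ be the
expectation of $F$ when the sites $0,\ldots,i$ are forced to follow these paths,
while the other sites start empty and evolve as usual.

\begin{lemma}[Hidden monotonicity]\label{L:hidden}
The functional $\Phi_i$ is non-increasing in $w_0,\ldots,w_i$.
\end{lemma}

\begin{proof}
The sites $0,\ldots,i$ contribute a deterministic non-increasing factor to $F$.
For the remaining factor it suffices to consider occupation times up to a finite
time $T$.

Put independent \emph{green points} with rate $h/2$ on $\{k\}\times[0,T]$ for
$i<k\leq n$, and let $W$ be the number of occupied green points. Given the
process, the expectation of $(-1)^W$ is the factor in question. For $k>i$, let
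$Y_s(k)$ be the parity of the number of green points occupied by the process
started in $e_k$ at time $s$. The field $Y$ is independent of the arrows that
start in $\{0,\ldots,i\}$. By linearity, $W$ has the same parity as the sum of
$w_j(s)Y_s(k)$ over all arrows from a site $j\leq i$ to a site $k>i$, where $s$
is the time of the arrow. Given $Y$, this sum is Poisson distributed. Hence
\[
\E(-1)^W=\E\exp\Big(-2\sum_{j\leq i<k\leq n}a_{jk}
\int_0^Tw_j(s)Y_s(k)\,\di s\Big),
\]
which is non-increasing in the $w_j$.
\end{proof}

We need the following identity of Last and Penrose \cite{LP11}. Consider a
Poisson process with intensity $\mu$ on a space with a strict order that is
total almost everywhere. Let $H$ be a square integrable functional, let
$\nabla_zH$ be its change when the point $z$ is added, and let $\mathcal F_z$ be
generated by the points that precede $z$. Then
\begin{equation}\label{LP}
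\Var(H)=\int\E\big[\E[\nabla_zH\mid\mathcal F_z]^2\big]\,\mu(\di z).
\end{equation}
We order the marks first by site and then by time. Thus $\mathcal F_{i,s}$ is
generated by all marks at $0,\ldots,i-1$ and by the marks at $i$ before time
$s$.

\begin{lemma}[Integral inequality]\label{L:ineq}
The function $\de\mapsto\theta_h(\de)$ is non-increasing. For
$0<\de_1<\de_2\leq1$,
\begin{equation}\label{ineq}
4\theta_h(\de_1)\geq\int_{\de_1}^{\de_2}
\Big(2-\frac{\theta_{2h}(\de)}{\theta_h(\de)}-\theta_h(\de)\Big)\,\di\de.
\end{equation}
Moreover, $\E V^2\leq\chi^2+(1+\de)\chi^3$.
\end{lemma}

\begin{proof}
For $b\in\{0,1\}$, let $F^b_{i,s}$ be the value of $F$ when the state of $i$ is
reset to $b$ at time $s$. Put
$D_s(i):=\E[F^0_{i,s}-F^1_{i,s}\mid\mathcal F_{i,s}]$. We claim that
\begin{equation}\label{Dbound}
0\leq D_s(i)\leq\theta_h.
\end{equation}
Given $\mathcal F_{i,s}$, the site $i$ evolves after time $s$ as a
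time-inhomogeneous Markov chain with two states. Copies started in 0 and in 1
stay ordered if they run independently until they meet and together afterwards.
So Lemma~\ref{L:hidden} gives the lower bound. If instead both versions use the
same marks, they differ by the process started in $e_i$ at time $s$. That
process is independent of $\mathcal F_{i,s}$, and its total occupation time $V'$
is distributed as $V$. Since $|F^0_{i,s}-F^1_{i,s}|\leq1-e^{-hV'}$, the upper
bound follows.

Adding a mark from $j$ to $i$ at time $s$ changes $F$, in conditional
expectation given $\mathcal F_{i,s}$, by $X_s(j)(2X_s(i)-1)D_s(i)$. Put
$r_s(i):=\sum_ja_{ji}X_s(j)\leq1$, and abbreviate
$[\xi]:=\sum_{i\leq n}\int_0^\infty\E\,\xi_s(i)\,\di s$. On the sites
$0,\ldots,n$ the process is a finite absorbing Markov chain, so Russo's formula
applies to $F$. If all arrow rates are multiplied by a parameter $\la$, then at
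$\la=1$ it gives
\[
\partial_\de\E F=[XD],\qquad-\partial_\la\E F=[r(1-2X)D].
\]
The first formula and (\ref{Dbound}) show that $\E F$ is non-decreasing in
$\de$. Letting $n\to\infty$ proves the first claim.

A change of time scale shows that $\E F$ is unchanged when $\la$, $\de$ and $h$
are multiplied by a common factor. Since $\partial_h\E F\leq0$, it follows that
$-\partial_\la\E F\leq\de\,\partial_\de\E F$. Using $r\leq1$, we deduce
$[rD]\leq(2+\de)[XD]$. For $\de\leq1$, (\ref{LP}) and (\ref{Dbound}) now give
\[
\Var(F)=[(\de X+r)D^2]\leq\theta_h\,[(\de X+r)D]
\leq4\theta_h\,\partial_\de\E F.
\]
As $n\to\infty$, the left-hand side tends to
$2\theta_h-\theta_{2h}-\theta_h^2$. Dividing by $\theta_h$, integrating in $\de$
and applying Fatou's lemma proves (\ref{ineq}).

Finally, an added mark that flips a site changes $V_n$ by at most $V'$, whose
conditional expectation is $\chi$. So (\ref{LP}) gives
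$\Var(V_n)\leq\chi^2[\de X+r]\leq(1+\de)\chi^3$.
\end{proof}

\begin{lemma}[Small death rates]\label{L:east}
Every oriented cCP survives for sufficiently small $\de>0$.
\end{lemma}

\begin{proof}
Let $v$ maximise $\ell$ on the support of $a$. Force the sites outside the ray
$\{0,v,2v,\ldots\}$ to stay empty, one at a time, in the order of their labels.
By Lemma~\ref{L:hidden}, no step decreases $\E F$. Letting $n\to\infty$ and then
$h\downarrow0$, we see that it suffices to treat the process on $\Z$ with arrows
from $k$ to $k+1$ at rate $a(v)$.

For $\de=0$ this is the East model with density $1/2$, with occupied sites as
the facilitating ones. Its spectral gap $\gamma$ is positive \cite{AD02}. Let
$\pi$ be the product measure with density $1/2$. By
\cite[Theorem~3.1]{CMST10}, if $x(z)=1$ and a function $f$ with $|f|\leq1$
depends only on the sites in $(z,z+r]$, then
\[
|\E^xf(X_t)-\pi(f)|\leq2^re^{-\gamma t}.
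\]
Start from any state with a particle in $[0,L)$. At time $3L/\gamma$, both
$[L,2L)$ and $[2L,3L)$ then contain a particle with a probability that tends to
one, uniformly in the initial state, as $L\to\infty$.

By finite speed of propagation, there is a constant $R$ such that, with
probability tending to one, this outcome is determined by the initial state and
the marks in $[-RL,3L]\times[0,3L/\gamma]$. For fixed $L$ and small $\de$, this
box is unlikely to contain a death. The range of dependence, measured in blocks,
does not depend on $L$. Comparison with oriented percolation
\cite[Section~4]{Dur95} gives survival.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:or}]
We have $\theta(0)=1$, since without deaths the origin stays occupied. By
Lemma~\ref{L:ineq}, $\theta$ and $\chi$ are non-increasing. Put
$\de_{\rm c}:=\inf\{\de:\chi(\de)<\infty\}$. Then $\de_{\rm c}\leq1$, and
$\de_{\rm c}>0$ by Lemma~\ref{L:east}.

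If $\chi(\de)<\infty$, then $m_t(\de)<1$ for some $t$. By continuity and
(\ref{submult}), $m_t$ then decays exponentially, uniformly in a neighbourhood
of $\de$. This proves the claim for $\de>\de_{\rm c}$. It also shows that $\chi$
is continuous on $(\de_{\rm c},\infty)$ and that $\chi(\de_{\rm c})=\infty$. By
Fatou's lemma, $\chi(\de)\to\infty$ as $\de\downarrow\de_{\rm c}$.

Let $h\leq1/4$. Since $\chi(2)\leq1$, there is a $\de'\in(\de_{\rm c},2]$ with
$\chi(\de')=1/(2\sqrt h)$. At this death rate $\E V^2\leq4\chi^3$ by
Lemma~\ref{L:ineq}. Hence, for $0<\de\leq\de_{\rm c}$,
\begin{equation}\label{sqrt}
\theta_h(\de)\geq\theta_h(\de')\geq h\chi(\de')-2h^2\chi(\de')^3
=\tfrac14\sqrt h.
\end{equation}
The ratio $\rho_h:=\theta_{2h}/\theta_h$ lies in $[1,2]$, so
$\rho_h\leq1+\log_2\rho_h$. Telescoping and using (\ref{sqrt}), we find for
$N\geq2$ and $0<\de\leq\de_{\rm c}$ that
\[
\frac1N\sum_{k=1}^N\rho_{2^{-k}}
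\leq1+\frac1N\log_2\frac{\theta_1}{\theta_{2^{-N}}}\leq\frac32+\frac2N.
\]
Take $\de_1=\de$ and $\de_2=\de_{\rm c}$ in (\ref{ineq}), average over
$h=2^{-1},\ldots,2^{-N}$, and let $N\to\infty$. As $\theta_h$ is non-increasing
in $\de$, this gives
\[
4\theta(\de)\geq(\de_{\rm c}-\de)\big(\tfrac12-\theta(\de)\big).
\]
Since $\de_{\rm c}-\de\leq1$, we conclude that
$\theta(\de)\geq(\de_{\rm c}-\de)/10$.
\end{proof}

\end{document}
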